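# REGULAR ISOTROPIC COSMOLOGY IN RIEMANN-CARTAN SPACE-TIME WITH DYNAMICAL PSEUDOSCALAR TORSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isotropic cosmology in the gauge gravitation theory in Riemann-Cartan space-time is studied without the restriction $\varepsilon=0$, on which the known derivation of a limiting energy density rests. Flat, open and closed models are treated in an explicit range of parameters with $\varepsilon>0$. A necessary and sufficient condition on the equation of state is found for almost all solutions to be regular in metric, torsion and curvature. Under this condition every solution has bounded energy density, and almost every solution that expands without limit tends to one of two de Sitter vacua. Almost all models with radiation and a scalar field with bounded potential are shown to be geodesically complete.

## I. INTRODUCTION

General relativity meets two basic difficulties in cosmology. Models with ordinary matter start from a singularity, and the present acceleration requires a cosmological constant or dark energy. The gauge gravitation theory in Riemann-Cartan space-time (GTRC), or Poincaré gauge theory, addresses both by means of torsion [1].

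An isotropic model of GTRC has two torsion functions, a scalar $S_1$ and a pseudoscalar $S_2$. For $S_2=0$ Minkevich found a bounce of the metric, but the torsion diverges there and no late acceleration appears [1,2]. For $S_2\ne0$ he obtained both a limiting energy density and an accelerating vacuum [1,3]. That derivation, like its latest development [4], sets a parameter $\varepsilon$ of the Lagrangian to zero. Since $\varepsilon$ multiplies the highest derivative in the equation for $S_2$, this choice removes a degree of freedom.

Less is known for $\varepsilon\neq0$. Garkun, Kudin and Minkevich found the de Sitter vacua and obtained $\varepsilon>0$ as a condition for linear stability of the low-curvature one [5]. Particular inflationary bounces were computed numerically [6]. A small $\varepsilon$ was expected only to correct the results for $\varepsilon=0$ [7]. To my knowledge, the global behaviour of the general solution has not been determined.

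This paper settles the question of regularity for $\varepsilon>0$, not necessarily small, in the range (7) below. The main result is the criterion for regularity of almost all solutions in Theorem 1. Theorem 2 treats pure radiation, which fails that criterion, and Theorem 3 treats inflationary models.

Hamiltonian forms of Poincaré gauge cosmology have been used before [8]. The method of attaching a boundary at infinity to phase space comes from McGehee and Bogoyavlensky [9]. The main new step is the identity (17), which allows the flow on this boundary to be determined.

## II. GRAVITATIONAL EQUATIONS AND RESTRICTIONS ON PARAMETERS

We take the parity-conserving quadratic Lagrangian

$$
\begin{aligned}
\mathcal L_g={}&f_0F+F^{\alpha\beta\mu\nu}(f_1F_{\alpha\beta\mu\nu}+f_2F_{\alpha\mu\beta\nu}+f_3F_{\mu\nu\alpha\beta})+F^{\mu\nu}(f_4F_{\mu\nu}+f_5F_{\nu\mu})\\
&+f_6F^2+S^{\alpha\mu\nu}(a_1S_{\alpha\mu\nu}+a_2S_{\nu\mu\alpha})+a_3S^\alpha{}_{\mu\alpha}S_\beta{}^{\mu\beta},
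\end{aligned}\tag{1}
$$

with $f_0=(16\pi G)^{-1}$. As in [1], we impose $2a_1+a_2+3a_3=0$, which excludes higher derivatives of the scale factor $R$. Put

$$
\begin{gathered}
b=a_2-a_1,\qquad f=f_1+\tfrac12f_2+f_3+f_4+f_5+3f_6,\\
q_1=f_2-2f_3+f_4+f_5+6f_6,\qquad q_2=2f_1-f_2 .
\end{gathered}
$$

With $H=\dot R/R$, $h=H-2S_1$ and $k=0,\pm1$, the curvature functions are

$$
A_1=\dot h+Hh,\quad A_2=k/R^2+h^2-S_2^2,\quad A_3=2hS_2,\quad A_4=\dot S_2+HS_2 .
$$

For spinless matter, Eqs. (11)–(14) of [1] are equivalent to

$$2bS_2^2+2f_0A_2-4f(A_1^2-A_2^2)-2q_2(A_3^2-A_4^2)=\rho/3,\tag{2}$$

$$12f_0(A_1+A_2)=\rho-3p-12bS_2^2,\tag{3}$$

$$f(\dot A_1+2HA_1-2hA_2)+q_2S_2A_3-q_1S_2A_4+f_0S_1=0,\tag{4}$$

$$q_2(\dot A_4+2HA_4-2hA_3)=(4fA_2+2q_1A_1+f_0-b)S_2 .\tag{5}$$

Matter obeys $\dot\rho+3H(\rho+p)=0$. We use the parameters

$$
\alpha=\frac f{3f_0^2},\quad \varepsilon=\frac{q_2}f,\quad \omega=\frac{2f-q_1-q_2}f,\quad c=\frac b{f_0},\quad x=1-c,\tag{6}
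$$

and assume, unless stated otherwise,

$$
\alpha>0,\qquad 0<c<1,\qquad 0<2\varepsilon x<c^2,\qquad -2\varepsilon<\omega\le4c-\varepsilon .\tag{7}
$$

As $\varepsilon\to0$ the last interval becomes $0<\omega\le4b/f_0$, essentially the range used in [1]. The inequality $2\varepsilon x<c^2$ arose in [5] as a condition for the vacuum to exist.

It is convenient to write

$$
\sigma=\tfrac12(\omega+\varepsilon),\qquad \gamma=\omega+3\varepsilon,\qquad \delta=c-\sigma,\qquad \mu=c^2-2\varepsilon x .
$$

Then $\gamma/2+\delta=c+\varepsilon$, and (7) gives $\mu>0$, $\gamma>\varepsilon$ and $\delta\ge-c$.

## III. COSMOLOGICAL EQUATIONS IN HAMILTONIAN FORM

Let a prime denote the derivative in conformal time, $d\eta=dt/R$, and introduce

$$
u=Rh,\qquad v=RS_2,\qquad w=\frac{R^2}{12\alpha f_0},\qquad m=\alpha(\rho-3p)w .\tag{8}
$$

Then $R^2(A_1,A_2,A_3,A_4)=(u',B,2uv,v')$, where $B=k+u^2-v^2$. Equations (3)–(5) become

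$$u'=m-k-u^2+xv^2,\tag{9}$$

$$u''-2uB+2\varepsilon uv^2-2(1-\sigma)vv'+w'-2uw=0,\tag{10}$$

$$\varepsilon(v''-4u^2v)=4[B+(1-\sigma)u'+xw]\,v .\tag{11}$$

Equation (2), multiplied by $R^4/(8f)$, becomes

$$
2\alpha\rho w^2=w(B+cv^2)-\tfrac12(u'^2-B^2)+\tfrac\varepsilon4(v'^2-4u^2v^2).
$$

Now define

$$
\xi=w+m,\quad y=\xi-\delta v^2,\quad \zeta=y-\tfrac\gamma2v^2=\xi-(c+\varepsilon)v^2,\quad \chi=\tfrac\varepsilon2v' .\tag{12}
$$

Substituting (9) into the other equations gives the system

$$
\begin{aligned}
y'&=2u\zeta, & u'&=m-k-u^2+xv^2,\\
v'&=2\chi/\varepsilon, & \chi'&=[\gamma u^2+2\sigma k+2xy+2\delta m-2(\mu+x\gamma)v^2]\,v,
\end{aligned}\tag{13}
$$

with the constraint

$$
\mathcal H\equiv\frac{\chi^2}\varepsilon+\zeta(k+u^2-xv^2)+\varepsilon kv^2+\frac\mu2v^4-U=0,\qquad U=2\alpha\rho w^2+\frac{m^2}2 .\tag{14}
$$

By a *fluid* we mean matter with $\rho>0$ and a $C^2$ equation of state such that $0\le dp/d\rho\le1$. We also require that $p\to0$ and that $\rho\,d^2p/d\rho^2$ stays bounded as $\rho\to0$. The conservation law then gives a decreasing function $\rho(w)$, with $\rho w^{3/2}$ nonincreasing and $\rho w^3$ nondecreasing. It also gives $dU/dw=m\,d\xi/dw$.

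The decisive condition on the fluid is

$$
\begin{gathered}
\frac{d\xi}{dw}=1-\frac\alpha2\Big[\rho+9p-9(\rho+p)\frac{dp}{d\rho}\Big]>0\quad\text{for all }\rho,\\
(3p-\rho)R^2\to+\infty\quad\text{as }R\to0 .
\end{gathered}\tag{15}
$$

It says that $w\mapsto\xi$ is a diffeomorphism of $(0,\infty)$ onto $\mathbb R$. In that case $m$ and $U$ are functions of $\xi=y+\delta v^2$, with $dU/d\xi=m$. The system (13) is then Hamiltonian on all of $\mathbb R^4$, with Hamiltonian $\mathcal H$ and canonical pairs $(y,u)$ and $(v,\chi)$.

For example, take radiation, dust of density $\rho_d$, and a free massless scalar field of density $\rho_s>0$. Here $d\xi/dw=1-\alpha\rho_d/2+4\alpha\rho_s$. Hence (15) holds exactly when the constant $\alpha\rho_d^2/\rho_s$ is less than $64$. Without dust, any amount of the scalar field suffices.

We call a solution *regular* if it exists for all $t$, has $\inf R>0$, and has bounded $\rho,H,\dot H,S_1,S_2,A_1,\dots,A_4$. Its metric is then complete for timelike and null geodesics, since $\int\min(R,1)\,dt$ diverges in both directions.

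For a fluid, "almost all" refers to initial data on the three-dimensional surface (14), for each fixed $\rho(w)$. Time reversal changes the signs of $u$ and $\chi$. It is therefore enough to study the maximal future interval $0\le\eta<\eta_+$.

## IV. VACUUM STATES AND ASYMPTOTICS OF COSMOLOGICAL SOLUTIONS

Besides the Poincaré-Bendixson theorem, we use three standard facts.

- **(F1)** Let the matrix of a planar linear system stay close to a constant matrix with eigenvalues $\nu_-<0<\nu_+$. Then every solution bounded for $s\ge0$ is $O(e^{\nu's})$, where $\nu'\to\nu_-$ as the deviation tends to zero [10].
- **(F2)** Let a flow on a compact set have finitely many equilibria and no cycle of connecting orbits, and let every orbit tend to an equilibrium in both directions of time. Then only the equilibria are chain recurrent [11]. The limit set of a bounded solution of an asymptotically autonomous system is connected and chain recurrent for the limit flow [12]. If it lies in such a compact set, it is therefore a single equilibrium.
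- **(F3)** Solutions that start near an asymptotically stable equilibrium remain near it under sufficiently small time-dependent perturbations [13].

Put

$$
\ell=(u^4+v^4+y^2+\chi^2)^{1/4},\qquad z=\Big(\frac u\ell,\frac v\ell,\frac y{\ell^2},\frac\chi{\ell^2}\Big),\qquad d\tau=\ell\,d\eta .
$$

Under (15), $m/\xi$ tends to $0$ as $\xi\to+\infty$ and to $1$ as $\xi\to-\infty$. Hence, as $\ell\to\infty$,

$$
m=m_0+o(\ell^2),\qquad U=\tfrac12m_0^2+o(\ell^4),\qquad m_0=\min(\xi,0).\tag{16}
$$

No other property of matter is used in this section.

The *limit system* is (13)–(14) with $k=0$, $m=m_0$ and $U=m_0^2/2$. It is locally Lipschitz and homogeneous. It thus induces a flow in $\tau$ on the compact set $\Sigma$ of points $z$ that satisfy its constraint. At large $\ell$, the point $z$ of a true solution is close to $\Sigma$, and its velocity is close to that of the limit flow.

**Splitting of $\Sigma$.** By (9) and (12), the limit constraint can be written as

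$$
\zeta u'=\frac{\chi^2}\varepsilon+\frac\mu2v^4+(c+\varepsilon)|m_0|v^2+\frac{m_0^2}2 .\tag{17}
$$

The right side is nonnegative. It vanishes only if $v=\chi=m_0=0$, and then $y\ge0$ and $yu^2=0$. This gives three equilibria:

- the point $M$, with $y=1$ and $u=0$;
- the point $P$, with $y=0$ and $u=-1$;
- the time reverse of $P$.

At $M$ we have $\zeta=1$, and at the other two points $u'=-1$. Thus $\zeta$ and $u'$ never have opposite signs and never vanish together. It follows that $\Sigma$ is the disjoint union of two compact invariant sets. On $\Sigma_+$ we have $\xi\ge\zeta>0$, and $u'>0$ except at $M$. On $\Sigma_-$ we have $u'<0$.

**Remaining equilibria.** They have $u\ne0$, $v\ne0$, $u'=\theta u^2$, $v\propto u$ and $y\propto u^2$. With the normalization $|u|=1$, the equation for $y$ gives

$$
(1-\theta)y=\tfrac\gamma2v^2,\qquad (1-\theta)\xi=(c+\varepsilon-\delta\theta)v^2 .\tag{18}
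$$

Suppose $\xi\le0$. Then the point lies in $\Sigma_-$, so $\theta<0$. By (18), $c+\varepsilon\le\delta\theta\le c|\theta|$, so $|\theta|>1$. Here $w=\xi-m_0=0$, and with $g=(1-\sigma)\theta$ Eqs. (10)–(11) give

$$
(g-1-\varepsilon)v^2=\theta^2-1,\qquad v^2=g+1+\varepsilon-\tfrac\varepsilon2\theta^2 .
$$

The first equation gives $g>1+\varepsilon$, and $\sigma<2$ gives $g<|\theta|$. Together they yield $\theta^2-1<g^2-(1+\varepsilon)^2<\theta^2-1$, a contradiction.

Therefore $\xi>0$. Now (13) gives $xv^2=1+\theta$ and $\varepsilon\theta^2=\gamma+2xy-2(\mu+x\gamma)v^2$. Using (18), we obtain

$$
2\mu(1-\theta^2)-x\theta^2[2\gamma-\varepsilon(1-\theta)]=0,\qquad\theta>-1 .\tag{19}
$$

The cubic has the signs $+,-,+,-$ at $\theta=-\infty,-1,0,1$. So there are exactly two admissible roots, $\theta_-\in(-1,0)$ and $\theta_+\in(0,1)$. Both give $\xi>0$ in (18). Both satisfy the constraint, because $\mathcal H$ is conserved and is proportional to $u^4$.

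The expanding solutions, with $\theta u>0$, are de Sitter vacua $D_\pm\in\Sigma_\pm$. Each occurs with both signs of $S_2$, and

$$
S_2^2=\frac{1-\theta}{12\alpha f_0(c+\varepsilon-\delta\theta)},\qquad H^2=\frac{x\theta^2S_2^2}{1+\theta},\qquad S_1=\frac{\theta-1}{2\theta}H .\tag{20}
$$

These values agree with Eqs. (3.15)–(3.16) of [5]. For $x\ll1$, the vacuum $D_+$ has $H^2\simeq x^2/(24\alpha f_0)$ and is the accelerating vacuum of [1]. The curvature of $D_-$ is not suppressed by $x$.

**Absence of cycles.** The sets $\Omega_\pm=\Sigma_\pm\cap\{\pm u>0\}$ are forward invariant, and $|u|$ grows on them. We use the coordinates $X=v/|u|$ and $Y=\chi/u^2$.

By (17), $\Omega_+$ consists of the two half-planes $xX^2>1$. The set $\Omega_-$ is the whole plane. Indeed, the limit $\mathcal H$ tends to $-\infty$ as $y\to-\infty$ and is nonnegative at $\zeta=0$, so it has a root with $\zeta\le0$. This root is unique, because $\mathcal H$ is concave in $y$ and $\partial_y\mathcal H=-u'>0$ at every such root.

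With $u$ as the time variable, the motion of $(v,\chi)$ is Hamiltonian and preserves area. In the time $s=\ln|u|$, areas in the $(X,Y)$ plane therefore shrink as $e^{-3s}$. A periodic orbit, or a cycle of connecting orbits, would enclose an invariant region of finite positive area. Hence $\Omega=\Omega_+\cup\Omega_-$ contains neither.

Next consider an orbit other than $M$ that stays near $M$ for all later times. The pair $(v/\ell,\chi/\ell^2)$ obeys a linear system with eigenvalues close to $\pm2\sqrt{x/\varepsilon}$, while $d\ln\ell/d\tau$ is small. By (F1), $v\to0$. Since $u^2\le xv^2$ and $u$ strictly increases, the orbit has $u<0$. By time reversal, orbits that leave $M$ lie in $\Omega_+$.

Along each nonconstant orbit $u$ is strictly monotone. Up to time reversal, each of its two limit sets therefore lies in $\overline\Omega$. Such a set contains no point with $u=0$ and $u'\neq0$, since the orbit through that point is not contained in $\overline\Omega$.

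Suppose the set contained both $M$ and another point. The orbit would then make arbitrarily long visits to a small neighbourhood of $M$. A limit of the entry points would stay in that neighbourhood forever, so it would have $u<0$ and lie outside $\overline\Omega$. Hence the limit set is either $\{M\}$ or a compact subset of $\Omega$. In the second case it is a single equilibrium, by the Poincaré-Bendixson theorem.

No orbit leads from $\Omega$ to $M$ or to the time reverse of $\Omega$. Thus $\Sigma$ has no cycles, and (F2) applies.

**Consequences for true solutions.** If $\ell\to\infty$, then $\tau\to\infty$, because $d\ln\ell/d\tau$ is bounded. By (F2), $z$ converges to an equilibrium. The time reverses of $D_\pm$ and $P$ are excluded, since $\ell$ decreases near them. This proves:

> **(A)** If $\ell\to\infty$, then $z$ tends to $D_+$, $D_-$, $M$ or $P$.

We must also control large but temporary excursions. By compactness, there are positive constants $L,\kappa,K$ such that for $\ell\ge L$ the point $z$ lies in one of two disjoint closed neighbourhoods $\mathcal N_\pm$ of $\Sigma_\pm$, where

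$$
\xi\ge\kappa\ell^2\ \text{ in }\mathcal N_+,\qquad u'\le-\kappa\ell^2,\quad|\ell'|\le K|u'|\ \text{ in }\mathcal N_- .
$$

Suppose $z\in\mathcal N_-$ at an instant when $\ell=\ell_1>(1+K)\max(L,\ell(0))$. Follow the solution in the direction in which $|u|$ grows, that is, forward if $u\le0$ and backward if $u>0$. As long as $\ell\ge L$, we have $|\ell-\ell_1|\le K|u|\le K\ell$. Hence

$$
\ell\ge\frac{\ell_1}{1+K}>\max(L,\ell(0)),
$$

and the solution never leaves $\mathcal N_-$. In the backward case this is a contradiction at $\eta=0$. In the forward case $u$ decreases and $\ell\le\ell_1+K|u|$. This proves:

> **(B)** If $\ell$ is unbounded, then either $\xi\ge\kappa\ell^2$ whenever $\ell$ is sufficiently large, or $u\to-\infty$ and $z$ tends to $D_-$ or $P$. In the second case $u'\le-\kappa u^2$, so $\eta_+<\infty$.

## V. BOUNDED ENERGY DENSITY AND THE SINGULARITY PROBLEM

Let the fluid satisfy (15).

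**Solutions not tending to $P$.** By (B), and because $\xi>0$ at $D_-$, the function $\xi$ is bounded below and $\ell^2\le Cw$. Thus $\inf R>0$, and $\rho$, $h$, $S_2$ and all $A_i$ are bounded.

On the range of $w$ in question, $d\xi/dw$ is bounded away from zero and $w\,d^2\xi/dw^2$ is bounded. By (13), $\xi'=O(w^{3/2})$ and $\xi''=O(w^2)$. Hence $H=w'/(2wR)$, $\dot H$ and $S_1$ are bounded. On every finite interval of $t$, the function $w$ and therefore $\ell$ stay bounded. The solution thus continues for all $t$ and is regular in the future.

**Solutions tending to $P$.** In the time $s=\ln|u|$, the system (13) gives

$$
\frac{dX}{ds}=-X+\Big(\frac2\varepsilon+o(1)\Big)Y,\qquad \frac{dY}{ds}=(\gamma+o(1))X-2Y .
$$

The limiting eigenvalues are $\nu$ and $-3-\nu$, where $(\nu+1)(\nu+2)=2\gamma/\varepsilon$. Since $\gamma>\varepsilon$, we can take $\nu>0$. As $X,Y\to0$, (F1) yields

$$
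v=O(|u|^{-2-\nu+o(1)}),\qquad \chi=O(|u|^{-1-\nu+o(1)}).\tag{21}
$$

The equation $dy/ds=-(1+o(1))(2y-\gamma v^2)$ then gives $y=O(|u|^{-2+o(1)})$. Hence $\xi\to0$ and $\xi'\to0$. In finite time the density reaches the finite value fixed by $\alpha(3p-\rho)=1$, while $H\to0$ and $S_1\to\infty$. This is the state known from the models with $S_2\equiv0$ [1,2].

These solutions have measure zero. Consider the region where $|u|$ is large and $|y|,v^2\ll u^2$. There $\partial_y\mathcal H=-u'>0$, so $(v,\chi)$ are coordinates on each section $u=-N$. Passage from one section to another preserves area.

Let $W_N$ be the set of points of a section whose solutions remain in this region and tend to $P$. By (21), each point of $W_N$ is carried into any given disc about $v=\chi=0$ on all sufficiently late sections. By Fatou's lemma, the area of $W_N$ is at most that of the disc, so it is zero. The sections are transverse to the flow, and every solution tending to $P$ meets $W_N$ for some integer $N$. This proves the claim.

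**Solutions with $\ell\to\infty$ tending to $M$.** Here $\ell=e^{o(\tau)}$, and by (F1) the functions $v$ and $\chi$ decay exponentially in $\tau$. Also $\zeta\sim w\sim\ell^2$ and $C^{-1}w^{-1}\le U\le Cw^{1/2}$. The constraint therefore gives

$$\zeta(k+u^2)=U(1+o(1)).$$

This is impossible for $k=1$. For $k\le0$ it shows that eventually $u\ne0$, and $u>0$ because $y\to\infty$. The area argument now applies to the sections $y=N$, so these solutions also have measure zero.

By (A), almost every solution with $R\to\infty$ therefore tends to $D_+$ or $D_-$. Then $H$, $S_1$ and $S_2$ tend to the values (20).

Each copy of $D_+$ attracts its whole half-plane in the limit flow. Since there are no cycles, no orbit leaves it, so it is asymptotically stable. Near it $\ell$ grows, and so the corrections to the limit flow stay small. By (F3) and (A), it attracts an open set of true solutions.

**Necessity of (15).** Suppose (15) fails. Let $(w_*,\infty)$ be the largest interval of this form on which $d\xi/dw>0$. Then $\xi$ has a finite limit $\xi_*$ at $w_*$, and $m$ and $U$ extend continuously to $\xi_*$.

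At $\xi=\xi_*$, choose $v$ so that $\zeta<0$. Then choose $u>0$ so large that (14) gives $\chi^2>0$, and take the sign of $\chi$ with $\delta v\chi\le0$. At this point

$$\xi'=2u\zeta+4\delta v\chi/\varepsilon<0 .$$

All nearby data with $\xi>\xi_*$ therefore reach $\xi_*$ in finite time. If $w_*=0$, the density diverges. If $w_*>0$, then $d\xi/dw\to0$ and $H$ diverges. In both cases an open set of solutions is singular.

We have proved the main result.

> **Theorem 1.** Let (7) hold and let $k=0,\pm1$. Almost all solutions with a given fluid are regular if and only if the fluid satisfies (15). Under (15):
>
> (a) every solution has bounded energy density;
>
> (b) a solution that is not regular begins or ends with divergent $S_1$, at the finite density given by $\alpha(3p-\rho)=1$;
>
> (c) almost every solution with $R\to\infty$ as $t\to+\infty$ tends to one of the two vacua (20), and an open set of solutions tends to $D_+$.

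The bound in (a) necessarily depends on the solution, since the construction just used gives initial data at any value of $\xi$.

The lower limit on $\omega$ in (7) cannot be decreased. If $\omega<-2\varepsilon$, both eigenvalues at $P$ have negative real parts. By (F3), an open set of solutions then stays near $P$, and the linear system above drives them to $P$. For these solutions $h=u/R$ is unbounded.

**Models with radiation only.** Every fluid with $p\le\rho/3$ violates (15). For such matter an arbitrarily small $\varepsilon>0$ admits an open set of singular solutions, so the expectation of [7] cannot hold for all initial data. Nevertheless, the bounce survives for models that pass through a Friedmann stage.

Let $p=\rho/3$, $k=0$ and $\delta\ge0$. Then $m=0$ and $U=E$ is a positive constant. Extend the system to $\xi\le0$ by $m=m_0$ and $U=E+m_0^2/2$, so that (16) holds. Suppose that at one instant

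$$
u>0,\qquad y>0,\qquad u^2>xv^2,\qquad \mu u^4>2x^2E .\tag{22}
$$

For $x\ll1$ these conditions hold in a Friedmann stage, where $h^2\simeq\rho/(6f_0)$, $S_2^2\sim x/(12\alpha f_0)$ and $\alpha\rho\gg x^2$.

Follow the solution into the past. While $u>0$, the inequality $y'\le2uy$ keeps $y>0$, so $w=\xi\ge y>0$. At a point with $u'=0$, the constraint would give $\mu u^4=\mu x^2v^4\le2x^2E$. Hence $u'<0$ persists, and $u$ grows toward the past.

Along the way $v^2<u^2/x$, and $y$ is bounded by the larger of its initial value and $\gamma u^2/(2x)$. With (14) this gives $\ell\le Cu$. If $u$ were bounded, the past limit set would contain a point with $u'=0$, which is excluded. Thus $u\to+\infty$, and by (A) the reversed solution tends to $D_-$ or $P$. The second case has measure zero, as before.

> **Theorem 2.** Let (7) hold with $\omega\le2c-\varepsilon$. Almost every flat radiation model that satisfies (22) at one instant is regular throughout its past, and it begins in the contracting version of the vacuum $D_-$.

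An explicit example exists at the boundary value $b=f_0$. Substitution in (13)–(14) verifies the radiation solution

$$
u=\frac1\eta,\qquad v^2=\frac{\omega+2\varepsilon}{2\eta^2},\qquad w=E\eta^2+\frac{(\omega+2\varepsilon)(4-\omega+\varepsilon)}{8\eta^2},\qquad\eta>0 .\tag{23}
$$

Its maximum density is $[\alpha(\omega+2\varepsilon)(4-\omega+\varepsilon)]^{-1}$. At $\varepsilon=0$ this is the limiting energy density given by Eq. (31) of [1].

## VI. INFLATIONARY MODELS

Let the matter consist of radiation with $\rho_r>0$ and a minimally coupled scalar field $\phi$. Assume that the potential $V\ge0$ is $C^2$, and that $V$ and $dV/d\phi$ are bounded. Put

$$\varphi=\phi/\sqrt{3f_0},\qquad \Pi=\sqrt\alpha\,w^{3/2}\dot\phi,\qquad E=2\alpha\rho_rw^2=\text{const}.$$

Then

$$
\begin{gathered}
m=4\alpha Vw-\frac{\Pi^2}{w^2},\qquad U=E+\frac{\Pi^2}w+2\alpha Vw^2+\frac{m^2}2,\\
\varphi'=\frac{2\Pi}w,\qquad \Pi'=-2\alpha w^2V_\varphi .
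\end{gathered}\tag{24}
$$

Since $\partial\xi/\partial w\ge1$, the variables $(\xi,\varphi,\Pi)$ determine $w>0$ whenever $\Pi\ne0$ or $\xi>0$. In these variables $U_\xi=m$, $U_\Pi=\varphi'$ and $U_\varphi=-\Pi'$. Thus (13) and (24) form a Hamiltonian system in six variables, which preserves Lebesgue measure. Here "almost all" refers to this measure, with $E>0$ fixed by (14).

The constraint gives $E+m^2/2\le C(\ell^2+\ell^4)$. Hence $\ell\ge\ell_0>0$ and $|m|,w\le C\ell^2$. From (13), (24) and the derivative of $\xi=w+m$ we then obtain

$$
|\Pi|\le C\ell w,\quad|\varphi'|\le C\ell,\quad|\Pi'|\le Cw^2,\quad|\ell'|\le C\ell^2,\quad|w'|\le C\ell^3 .\tag{25}
$$

If a solution is incomplete in the future, then

$$I=\int_0^{\eta_+}\min(w,\sqrt w)\,d\eta<\infty .$$

Fix $\beta>0$ and suppose that $w\ge\beta\ell^2$ at some instant. By (25), the solution continues for a conformal time of order $\beta/\ell$, during which $w$ and $\ell$ change by at most a factor of two. This interval contributes to $I$ an amount bounded below by a positive constant. Since $I$ converges, it follows that $w/\ell^2\to0$ as $\eta\to\eta_+$.

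By (24), $m=m_0+O(w)$ and $\xi\le Cw$. Together with (25), this shows that (16) holds along the solution. There are three cases.

1. *The function $\ell$ is unbounded.* Since $\xi\le o(\ell^2)$, statement (B) forces $z\to P$, and (21) holds. By (25), $\varphi=O(\ln|u|)$ and $\Pi=o(|u|^3)$. At fixed $E$, the variables $(v,\chi,\varphi,\Pi)$ are coordinates on the sections $u=-N$ in the region $|y|,v^2,|\Pi|^{2/3}\ll u^2$. Their volume is preserved. The solution is eventually confined to a box of volume $N^{-2\nu+o(1)}$, which tends to zero. The argument of Sec. V gives measure zero.

2. *The function $\ell$ is bounded and $\eta_+<\infty$.* Then $w\to0$, and (25) gives $\Pi=o(\eta_+-\eta)$. After a countable decomposition, we may assume uniform bounds on $\ell$, $1/E$, $|\varphi(0)|$ and $\eta_+$. Take a time grid of small step $\Delta$. At the last grid time before $\eta_+$, the solution lies in a bounded slab $|\Pi|\le\beta\Delta$. The union of the $O(1/\Delta)$ preimages of this slab has volume $O(\beta)$. Letting $\Delta\to0$ by Fatou's lemma, and then $\beta\to0$, gives measure zero.

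3. *The function $\ell$ is bounded and $\eta_+=\infty$.* Then $I<\infty$ and (25) give $\int|\Pi|\,d\eta<\infty$. Suppose that a set $W$ of such data has positive volume, with uniform bounds on this integral and on $\ell$, $1/E$ and $|\varphi(0)|$. At time $\eta\ge1$ we have $|\varphi|\le C\eta$. The part of $W$ on which $|\Pi(\eta)|\le\beta/\eta$ therefore has volume $O(\beta)$. For small fixed $\beta$, the mean of $|\Pi(\eta)|$ over $W$ is then at least $\beta/(2\eta)$. This is not integrable, a contradiction.

> **Theorem 3.** Let (7) hold and let $k=0,\pm1$. Consider models with radiation and a scalar field whose $C^2$ potential is nonnegative, bounded and has bounded slope. Almost all of them exist for all $t$, have finite torsion and curvature at every instant, and are complete for timelike and null geodesics.

## VII. CONCLUSION

Regular isotropic cosmology in GTRC does not require $\varepsilon=0$. In the range (7) the pseudoscalar torsion is dynamical, and the accelerating vacuum is an attractor. Almost all flat, open and closed fluid models are regular exactly when (15) holds. The divergence of torsion known from models with $S_2=0$ is confined to a set of measure zero.

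Unlike the case $\varepsilon=0$, the bound on the density depends on the initial data. A regular solution may also begin or end in the high-curvature vacuum $D_-$, which is regarded as physically unacceptable in [5]. Theorem 3 gives no bound on the density and does not cover unbounded potentials.

All the results concern isotropic models. In (14) the kinetic term of $S_2$ has the sign opposite to that of the matter energy, and gradient instabilities occur on torsion backgrounds in related theories [14]. Stability against inhomogeneous perturbations is not claimed here.

## REFERENCES

[1] A. V. Minkevich, Grav. Cosmol. **22**, 148 (2016), arXiv:2504.03806.

[2] A. V. Minkevich, Phys. Lett. A **80**, 232 (1980).

[3] A. V. Minkevich, JETP Lett. **94**, 831 (2011).

[4] A. V. Minkevich, JCAP **03** (2022) 027, arXiv:2112.06739; arXiv:2601.14293.

[5] A. S. Garkun, V. I. Kudin and A. V. Minkevich, arXiv:1410.0460.

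[6] A. V. Minkevich, A. S. Garkun and V. I. Kudin, Class. Quantum Grav. **24**, 5835 (2007), arXiv:0706.1157; A. S. Garkun, V. I. Kudin and A. V. Minkevich, arXiv:0806.4755.

[7] A. V. Minkevich, A. S. Garkun and V. I. Kudin, JCAP **03** (2013) 040, arXiv:1302.2578.

[8] H. Chen, F.-H. Ho, J. M. Nester, C.-H. Wang and H.-J. Yo, JCAP **10** (2009) 027, arXiv:0908.3323; F.-H. Ho, H. Chen, J. M. Nester and H.-J. Yo, arXiv:1512.01202.

[9] R. McGehee, Invent. Math. **27**, 191 (1974); O. I. Bogoyavlensky, *Methods in the Qualitative Theory of Dynamical Systems in Astrophysics and Gas Dynamics* (Springer, 1985).

[10] W. A. Coppel, *Dichotomies in Stability Theory* (Springer, 1978).

[11] C. Conley, *Isolated Invariant Sets and the Morse Index* (AMS, 1978).

[12] K. Mischaikow, H. Smith and H. R. Thieme, Trans. Amer. Math. Soc. **347**, 1669 (1995).

[13] W. Hahn, *Stability of Motion* (Springer, 1967).

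[14] V. Nikiforova and T. Damour, arXiv:1804.09215.
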